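# Differentiability for fractional drift–diffusion equations with critical drifts of arbitrary size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Silvestre proved that solutions of $u_t+b\cdot\nabla u+(-\Delta)^su=f$, $0<s\le\frac12$, are $C^{1,\alpha}$ in space when $b,f\in L^\infty_tC^{1-2s+\alpha}_x$ and $0<\alpha<2s$. We treat the endpoint $\alpha=0$ without any smallness assumption. Solutions are differentiable almost everywhere if $b,f\in L^\infty_tC^{1-2s}_x\cap L^2_tH^{1-2s}_x$. For $s=\frac12$ this means that bounded measurable $b$ and $f$ suffice. For $s<\frac12$ we also find the sharp conditions on the modulus of continuity of $b$ for $W^{1,p}$ regularity and for $C^1$ regularity.

## 1. Introduction

Let $0<s\le\frac12$, $\sigma=2s$, $\beta=1-2s$ and $\Lambda^\sigma=(-\Delta)^s$. Put $Q_r=(-r^\sigma,0]\times B_r$ and $Q'=(-\frac12,0]\times B_{1/2}$. We study
$$u_t+b\cdot\nabla u+\Lambda^\sigma u=f\quad\text{in }Q_1.\tag{1.1}$$
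Throughout, $u$ is bounded and continuous on $[-1,0]\times\mathbb R^n$, and equations hold in the viscosity sense. Nothing is assumed about $\operatorname{div}b$. For $s<\frac12$ we take $b,f$ continuous, as in [1, §3], but no constant depends on their regularity in time.

### Known results

Silvestre [1, Theorem 1.1] proved the $C^{1,\alpha}$ estimate quoted in the abstract. It was extended to more general operators and to unbounded drifts by Xue–Ye [3], Zhang–Zhao [4], Chaudru de Raynal–Menozzi–Priola [5] and Li–Zhao [6]. All these results need a Hölder exponent strictly above $\beta$.

At the scale-invariant exponent $\beta$, which means bounded $b$ when $s=\frac12$, solutions are Hölder continuous with a small exponent [2]. If the critical seminorm of $b$ is small, they are Hölder continuous with every exponent below one [1, Theorem 1.2]; see also Zhao [7]. Below the critical exponent even continuity can fail [8].

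For $s=\frac12$, Dong–Jin–Zhang [9] treat Dini drifts, and X. Zhang [10] proves $W^{1,p}$ estimates for uniformly continuous drifts.

All these gradient estimates need a drift that is uniformly small at small scales, after a change of frame. To my knowledge, no differentiability theorem was known for general critical drifts without this property.

### New results

Define the pointwise Lipschitz constant
$$\Theta(t,x)=\sup_{y\ne x}\frac{|u(t,y)-u(t,x)|}{|y-x|}.$$

**Theorem 1.** *Let $0<s<\frac12$ and let $u$ solve (1.1) with $|u|\le1$. Assume that $\|b(t)\|_{C^\beta(B_1)}+\|f(t)\|_{C^\beta(B_1)}\le M$ for all $t$, and that*
$$\mathcal E:=\int_{-1}^0\iint_{B_1\times B_1}\frac{|b(t,x)-b(t,y)|^2+|f(t,x)-f(t,y)|^2}{|x-y|^{n+2\beta}}\,dx\,dy\,dt<\infty .$$
*Then*
$$\iint_{Q'}\log(1+\Theta)\le C(n,s,M)\,(1+\mathcal E).$$
*In particular, $u$ is differentiable in $x$ almost everywhere in $Q'$.*

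For $s=\frac12$ write $\Lambda=\Lambda^1$. As in [2], we express (1.1) with measurable $|b|\le M$ and $|f|\le F$ through two extremal inequalities. Let $\Theta^*(z)=\sup_{z'\neq z}|u(z')-u(z)|/|z'-z|$, where $z=(t,x)$.

**Theorem 2.** *Suppose that*
$$u_t+\Lambda u+M|\nabla u|\ge-F,\qquad u_t+\Lambda u-M|\nabla u|\le F\qquad\text{in }Q_1 .$$
*There are $\varepsilon,C>0$, depending only on $n$ and $M$, such that*
$$\|\Theta^*\|_{L^\varepsilon(Q_1)}\le C(\|u\|_\infty+F).$$
*In particular, $u$ is differentiable in $(t,x)$ almost everywhere.*

**Theorem 3.** *Let $0<s<\frac12$ and let $\omega\not\equiv0$ be a concave modulus of continuity. Let $u$ solve (1.1) with $|u|\le1$ and $|b|+|f|\le M$, where $b(t,\cdot)$ and $f(t,\cdot)$ have modulus $\omega$. The following hold for every $t\in(-\frac12,0]$, with constants depending only on $n,s,M,\omega$ and, in (a), on $p$.*

*(a) If $\int_0^1\big(\omega(r)/r^\beta\big)^2\,\frac{dr}r<\infty$, then $\|u(t)\|_{W^{1,p}(B_{1/2})}\le C_p$ for every $p<\infty$.*

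*(b) If $\int_0^1\big(\omega(r)/r^\beta\big)\,\frac{dr}r<\infty$, then $\|u(t)\|_{C^1(B_{1/2})}\le C$ and*
$$|\nabla u(t,x)-\nabla u(t,y)|\le C\int_0^{|x-y|}\frac{\omega(r)}{r^\beta}\,\frac{dr}r\qquad(x,y\in B_{1/2}).$$

For $s<\frac12$, Silvestre's theorem is the case $\omega(r)=Cr^{\beta+\alpha}$ of (b), after normalizing $u$ and $f$.

Section 6 shows that, for $n\ge2$, both conditions in Theorem 3 are sharp, even for stationary divergence-free drifts. It also shows that the space $H^\beta=B^\beta_{2,2}$ in Theorem 1 cannot be replaced by $B^\beta_{\infty,q}$ for any $q>2$.

### Methods and credit

For Theorem 1 we use the moving frames and improvement of flatness of [1]. The new step is Lemma 6, an estimate that is linear in an $L^2$ norm of the drift, up to the measure of an exceptional set. A martingale argument then exploits cancellation between scales. The link between square functions and differentiability goes back to Marcinkiewicz, Zygmund and Stein.

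For Theorem 2 we follow the adjoint approach of Fabes–Stroock [11] and Lin [12]. We smooth the adjoint solution and control the averaged coefficients by an entropy. This device appears for second-order and kinetic equations in the proof presented by Loher, Mooney, Mouhot, Niebel, Silvestre and Zhu [13], who credit it to the AI system Astra; see also [14]. That proof uses a second-order energy estimate. We replace it by a Hardy inequality along a flow in the upper half-space.

We use one result from the theory of (1.1).

**Hölder estimate** ([2, Theorem 4.1 and §5.1]). *For $s<\frac12$, solutions of (1.1) satisfy $\|u\|_{C^{\alpha_0}(Q')}\le C(\|u\|_\infty+\|f\|_\infty)$, where $\alpha_0\in(0,1)$ and $C$ depend only on $n$, $s$ and $\sup_t\|b(t)\|_{C^\beta}$.*

We write $\langle G\rangle_E$ for the average of $G$ over $E$.

## 2. Rescaled solutions

In Sections 2–4 we assume the hypotheses of Theorem 1. Constants depend on $n,s,M$. Set
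$$\nu=\beta/2,\qquad\delta=\beta/4,\qquad\gamma=1-\delta .$$

### 2.1. Cylinders along the flow

Fix $\frac12=a_0<a_1<\dots<a_4=\frac78$ and let $\Omega_i=(-a_i,0]\times B_{a_i}$. Extend $b,f$ from $\Omega_4$ to $(-\infty,0]\times\mathbb R^n$ by cutting them off in $x$ and freezing them for $t\le-\frac78$. Set $u(t)=u(-1)$ for $t<-1$. The equation will be used only in $\Omega_4$.

For $z=(t,x)$, let $X_z:(-\infty,0]\to\mathbb R^n$ be an integral curve of $b$ with $X_z(t)=x$. The set of such curves is nonempty, compact and upper semicontinuous in $z$. We may therefore choose $X_z$ Borel in $z$. Put
$$Q(z,r)=\{(t',x'):\ t-r^\sigma<t'\le t,\ |x'-X_z(t')|<r\}.$$
Fix $k_0\geq 1$ so that $Q(z,16\sqrt n\,2^{-k_0})\subset\Omega_{i+1}$ whenever $z\in\Omega_i$ and $i\le3$.

The distance $d$ between two integral curves satisfies $|d'|\le Cd^\beta$. Hence
$$d(t')^\sigma\le d(t)^\sigma+C|t-t'|.\tag{2.1}$$
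For fixed $z'$, the set $\{z:z'\in Q(z,r)\}$ therefore has measure at most $Cr^{n+\sigma}$. By Fubini's theorem, for $G\ge0$ and $k\ge k_0$,
$$\int_{\Omega_i}\langle G\rangle_{Q(z,8\cdot2^{-k})}\,dz\le C\int_{\Omega_{i+1}}G.\tag{2.2}$$

For $k\in\mathbb Z$ define
$$o_k(z)=2^k\sup_{(t',x')\in Q(z,2^{-k})}|u(t',x')-u(t',X_z(t'))|,\qquad S_k(z)=\max\Big(1,\sup_{j\le k}o_j(z)\Big),$$
and let $S_\infty=\sup_kS_k$. Then $\Theta\le2S_\infty$, and
$$S_k\le S_{k+1}\le2S_k,\qquad S_k(z')\le CS_k(z)\ \text{ for }z'\in Q(z,16\sqrt n\,2^{-k}).\tag{2.3}$$
The last inequality holds because (2.1) gives $Q(z',2^{-j})\subset Q(z,C2^{-j})$ for $j\le k$.

For $z\in\Omega_3$ and $k\ge k_0$, put $r=2^{-k}$ and $t_\tau=t+r^\sigma\tau$. Define, for $\tau\le 0$,
$$v(\tau,y)=\frac{u(t_\tau,X_z(t_\tau)+ry)-\int_t^{t_\tau}f(t',X_z(t'))\,dt'}{r\,S_k(z)} .$$
Then $v_\tau+\tilde b\cdot\nabla v+\Lambda^\sigma v=\tilde f$ in $Q_8$, where
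$$\tilde b(\tau,y)=r^{-\beta}\big[b(t_\tau,X_z(t_\tau)+ry)-b(t_\tau,X_z(t_\tau))\big],$$
and $S_k(z)\tilde f$ is obtained from $f$ in the same way. Both $\tilde b$ and $\tilde f$ vanish at $y=0$ and have $C^\beta$ seminorm at most $C$. Moreover,
$$|v(\tau,y)-v(\tau,0)|\le2\max(1,|y|,|\tau|^{1/\sigma}).\tag{2.4}$$

Let $[\,\cdot\,]_\nu$ be the Gagliardo seminorm of $H^\nu(B_8)$, and set
$$\eta_k(z)^2=\int_{-8^\sigma}^0\big([\tilde b(\tau)]_\nu^2+[\tilde f(\tau)]_\nu^2\big)\,d\tau .$$
By scaling, $\eta_k(z)^2\le C\langle G_k\rangle_{Q(z,8r)}$, where
$$G_k(t,x)=r^{2\nu-2\beta}\int_{B_{16r}(x)\cap B_{7/8}}\frac{|b(t,x)-b(t,y)|^2+|f(t,x)-f(t,y)|^2}{|x-y|^{n+2\nu}}\,dy .$$
Since $\nu<\beta$, the sum of $r^{2\nu-2\beta}$ over dyadic $r>|x-y|/16$ is at most $C|x-y|^{2\nu-2\beta}$. Thus (2.2) gives
$$\sum_{k\ge k_0}\int_{\Omega_3}\eta_k^2\le C\mathcal E.\tag{2.5}$$

### 2.2. Localization

Fix $\chi\in C_c^\infty(B_5)$ with $\chi=1$ on $B_4$.

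**Lemma 4.** *There is a $C^1$ function $D(\tau)$ with $|v-D|\le C$ on $[-7^\sigma,0]\times B_9$ and with the following properties. The function $w=\chi(v-D)$ has norm at most $C$ in $C^{\alpha_0}([-6^\sigma,0]\times\mathbb R^n)$. It solves*
$$w_\tau+\tilde b\cdot\nabla w+\Lambda^\sigma w=\tilde f+g\ \text{ in }Q_3,\qquad g:=-D'-\Lambda^\sigma\big((1-\chi)(v-D)\big).$$
*The function $g$ is continuous, and $|\nabla^lg|\le C(l)$ in $Q_3$ for all $l\ge0$.*

*Proof.* Take $\chi_1\in C_c^\infty(B_9)$ with $\chi_1=1$ on $B_8$. On $\overline{Q_7}$ let
$$T(\tau,\cdot)=-\Lambda^\sigma\big[(1-\chi_1)(v(\tau,\cdot)-v(\tau,0))\big].$$
Differentiating the kernel and using (2.4) gives $|\nabla^lT|\le C(l)$ for $l\ge1$. With $\tau_0=-7^\sigma$, define $D$ by $D'=T(\cdot,0)$ and $D(\tau_0)=v(\tau_0,0)$.

We claim that $v<D+20(1+|y|^2)+C_*(\tau-\tau_0)$ on $[\tau_0,0]\times\overline{B_2}$ if $C_*$ is large. Otherwise consider a first contact point $(\tau,y)$. By (2.4) we have $\tau>\tau_0$. Comparison with the point $(\tau,0)$ gives $20|y|^2\le14$, so $|y|<1$.

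Use the barrier as a test function in $B_1(y)$, keeping $v$ outside this ball. The nonlocal term equals $-T(\tau,y)+O(1)=-D'(\tau)+O(1)$. The subsolution inequality then gives $C_*\le C$, which proves the claim. The same argument applies to $-v$. Together with (2.4), this bounds $|v-D|$.

In $Q_7$, the function $\chi_1(v-D)$ solves the equation with right-hand side
$$\tilde f+T-T(\cdot,0)+\big(v(\cdot,0)-D\big)\Lambda^\sigma\chi_1 .$$
The terms added to $\tilde f$ are bounded, as are all their spatial derivatives. The Hölder estimate and a covering argument bound $v-D$ in $C^{\alpha_0}(\overline{Q_6})$. Replacing $\chi_1$ by $\chi$ adds the term $-\Lambda^\sigma((\chi_1-\chi)(v-D))$, which is bounded with all its spatial derivatives in $Q_3$. ∎

### 2.3. Inf-convolutions

For Lipschitz test functions $\phi$ on $(-\infty,0]\times\mathbb R^n$ with compact support or rapid decay, write
$$\mathcal L(w,\phi)=\int w(0,y)\phi(0,y)\,dy+\iint w\,(-\phi_\tau+\Lambda^\sigma\phi).$$
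If $w$ is bounded and Lipschitz, then $\mathcal L(w,\phi)=\iint\phi\,(w_\tau+\Lambda^\sigma w)$. Here we use $\sigma<1$.

Let $w$ be as in Lemma 4. Let $h\ge0$ be smooth, with $h(0)=0$ and $h>2\|w\|_\infty$ outside $B_{1/2}$. For small $\mu>0$ set
$$W(\tau,y)=\min_{\tau'\in[-6^\sigma,0],\ y'\in\mathbb R^n}\Big\{w(\tau',y')+h(y-y')+\frac{|\tau-\tau'|^2}\mu\Big\}.$$
This function is Lipschitz, is bounded by $\|w\|_\infty$, and vanishes for $|y|\ge6$.

Suppose $W$ is differentiable at an interior point $(\tau,y)$ of $Q_2$, and let $(\tau',y')\in Q_3$ be a minimizer. Then, at $(\tau,y)$,
$$\nabla W=\nabla h(y-y'),\qquad W_\tau+\tilde b(\tau',y')\cdot\nabla W+\Lambda^\sigma W\ge(\tilde f+g)(\tau',y').\tag{2.6}$$
Indeed, $W(\tau,y)-h(y-\cdot)-|\tau-\cdot|^2/\mu$ touches $w$ from below at $(\tau',y')$, and its first derivatives there are those of $W$ at $(\tau,y)$. The nonlocal terms are compared using
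$$W(\tau,y)-W(\tau,y+e)\ge w(\tau',y')-w(\tau',y'+e)\qquad(e\in\mathbb R^n).$$

**Lemma 5.** *There is $C_1\ge1$ with the following property. For every $\theta\in(0,1)$ there is $\eta_*>0$ such that, if $\eta_k(z)\le\eta_*$, then some vector $\mathbf p$ with $|\mathbf p|\le C_1$ satisfies*
$$|v(\tau,y)-v(\tau,0)-\mathbf p\cdot y|\le C_1\varrho^{1+\sigma}\quad\text{in }Q_\varrho,\qquad\theta\le\varrho\le1 .$$

*Proof.* Let $\kappa=\int_{-8^\sigma}^0(\|\tilde b\|_{L^\infty(B_8)}+\|\tilde f\|_{L^\infty(B_8)})\,d\tau$. By the Arzelà–Ascoli theorem, functions $G$ with $G(0)=0$ and $[G]_{C^\beta}\le C$ satisfy $\|G\|_{L^\infty(B_8)}\le\epsilon+C_\epsilon[G]_\nu$ for every $\epsilon>0$. So $\kappa\to0$ uniformly as $\eta_k\to0$.

Take $h=K|y|^2$ with $K$ large. Then $|y-y'|\le CK^{-1/2}$ and $|\nabla W|\le CK^{1/2}$. Integrate (2.6) against $\phi\ge0$ supported in $Q_2$, and let $\mu\to0$. Doing the same for $-w$, we obtain
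$$\Big|\mathcal L(w,\phi)-\iint g\phi\Big|\le C_\phi\big(K^{-\alpha_0/2}+K^{1/2}\kappa\big).$$
Consider any sequence of rescaled solutions with $\eta_k\to0$. Along a subsequence, $w\to w_\infty$ uniformly and $g\to g_\infty$ weakly-$*$. The limit solves $(\partial_\tau+\Lambda^\sigma)w_\infty=g_\infty$ in $Q_2$ in the sense of distributions.

Multiply $w_\infty$ by a cutoff supported in $Q_2$ and equal to one on $Q_{7/4}$. The product solves the fractional heat equation in the whole space. Its source is bounded, and has bounded spatial derivatives in $Q_{3/2}$. Duhamel's formula bounds all spatial derivatives of $w_\infty$ in $Q_{5/4}$. The equation then bounds $\partial_\tau\nabla w_\infty$ in $Q_1$.

Hence, with $\mathbf p=\nabla w_\infty(0,0)$,
$$|w_\infty(\tau,y)-w_\infty(\tau,0)-\mathbf p\cdot y|\le C(|y|^2+|\tau||y|)\le C\varrho^{1+\sigma}\quad\text{in }Q_\varrho .$$
These constants do not depend on $\theta$. Since $w=v-D$ in $Q_1$, the lemma follows by contradiction from uniform convergence. ∎

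### 2.4. Good and bad scales

Fix $t$ and write $U=u(t,\cdot)$. Take any translate of the dyadic grid, and let $I_k(x)$ be its cube of side $2^{-k}$ containing $x$. With $\mathbf n$ the outer normal, put
$$A_k(x)=\frac1{|I_k(x)|}\int_{\partial I_k(x)}U\,\mathbf n .$$
This is formally the average of $\nabla U$ over $I_k(x)$. It is a martingale, because interior faces cancel. By (2.4), $|A_k|\le C_2S_k$ with $C_2=C_2(n)\ge1$.

Apply Lemma 5 with $\theta=2^{-m}\le n^{-1/2}$. If $\eta_k(z)\le\eta_*$, then at $z$
$$S_{k+m}\le2C_1S_k,\qquad o_{k+m}\le S_k(|\mathbf p|+C_1\theta^\sigma),\qquad|A_{k+m}-S_k\mathbf p|\le C\theta^\sigma S_k .$$
Call $k\ge k_0$ *good* for $z$ if $\eta_k(z)\le\eta_*$, and *bad* otherwise. We fix $m$ large, and then $\eta_*$, so that for good $k$
$$S_{k+m}\le2^{\delta m/2}S_k,\qquad o_{k+m}\le|A_{k+m}|+\tfrac12S_k.\tag{2.7}$$
Neither $m$ nor $\eta_*$ depends on $k_0$.

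Let $N(z)$ be the number of bad scales. Define the exceptional sets
$$\mathcal B_k=\{z\in\Omega_3:\ S_j(z)>2^{m+\delta(j-k)}S_k(z)\text{ for some }j>k\},\qquad k\ge k_0 .$$
If $[k,j)$ contains $N'$ bad scales, then applying (2.3) and (2.7) in steps of length $m$ gives
$$\log_2(S_j/S_k)\le\tfrac\delta2(j-k)+m(N'+1).$$
So if $z\in\mathcal B_k$, bad scales make up at least the fraction $\delta/(2m)$ of some interval $[k,j)$. Selecting such intervals from left to right covers all these $k$ by disjoint intervals. Therefore $\sum_k\mathbf 1_{\mathcal B_k}\le CN$. By (2.5),
$$\sum_{k\ge k_0}|\mathcal B_k|\le C\int_{\Omega_3}N\le C\mathcal E.\tag{2.8}$$

## 3. A linear estimate at every scale

For $z=(t,x)\in\Omega_2$, $k\ge k_0$ and $r=2^{-k}$, set
$$e_k(z)=\eta_k(z)+\langle\mathbf 1_{\mathcal B_k}\rangle_{Q(z,8r)}+\langle\mathbf 1_{\mathcal B_k}(t,\cdot)\rangle_{B_{8r}(x)} .$$
By (2.2), (2.5) and (2.8),
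$$\sum_{k\ge k_0}\int_{\Omega_2}e_k^2\le C\mathcal E.\tag{3.1}$$
For $0<\varrho\le1$, let $b_\varrho(\tau)$ and $f_\varrho(\tau)$ be the averages of $\tilde b(\tau)$ and $\tilde f(\tau)$ over $B_\varrho$. Define
$$\mathcal R_{k,\varrho}(\phi)=\mathcal L(v,\phi)-\iint\big(v\,b_\varrho\cdot\nabla\phi+f_\varrho\,\phi\big).$$
This measures the failure of $v$ to solve the equation with averaged coefficients. The next lemma holds at both good and bad scales.

**Lemma 6.** *If $\phi$ is Lipschitz and supported in $Q_2$, then*
$$|\mathcal R_{k,\varrho}(\phi)|\le C\varrho^{-n/2}e_k(z)\,\|\phi\|_{W^{1,\infty}} .$$

*Proof.* We may split $\phi$ into its positive and negative parts, and replace $(u,f)$ by $(-u,-f)$. So it suffices to bound $\mathcal R_{k,\varrho}(\phi)$ from below when $\phi\ge0$ and $\|\phi\|_{W^{1,\infty}}\le1$. By the definitions of $w$ and $g$,
$$\mathcal R_{k,\varrho}(\phi)=\mathcal L(w,\phi)-\iint\big(w\,b_\varrho\cdot\nabla\phi+(f_\varrho+g)\phi\big).\tag{3.2}$$

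Let $E\subset Q_8$ be the image of $\mathcal B_k\cap Q(z,8r)$ in the variables $(\tau,y)$, and let $E_0$ be its slice at $\tau=0$. Then $|E|+|E_0|\le Ce_k(z)$.

If $z'\in Q(z,8r)\setminus\mathcal B_k$, then (2.3) gives $S_j(z')\le C2^{\delta(j-k)}S_k(z)$ for all $j\ge k$. At the corresponding point $(\tau,y)$ we get $|v(\tau,y')-v(\tau,y)|\le C|y'-y|^\gamma$ for $|y'-y|\le1$. Hence there is a constant $K_0$ such that, for $\tau\ge-2^\sigma$,
$$|w(\tau,y')-w(\tau,y)|\le K_0|y'-y|^\gamma\qquad\text{for all }y'\in\mathbb R^n,\text{ whenever }(\tau,y)\notin E.\tag{3.3}$$

Form $W$ with
$$h(y)=K\big((|y|^2+\epsilon^2)^{\gamma/2}-\epsilon^\gamma\big),$$
where $K>K_0$ is a large fixed constant. We let $\epsilon\to0$, with $\mu=\mu(\epsilon)\to0$ sufficiently fast.

We have $[h]_{C^\gamma}\le K$, so $[W(\tau)]_{C^\gamma}\le K$. We also have $|\nabla h(y)|\le K|y|^{-\delta}$. Thus (2.6) gives, almost everywhere in $Q_2$,
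$$W_\tau+b_\varrho\cdot\nabla W+\Lambda^\sigma W-f_\varrho-g\ \ge\ (b_\varrho-\tilde b)\cdot\nabla W+(\tilde f-f_\varrho)-C|y-y'|^{\beta-\delta}-o(1).\tag{3.4}$$
Here all coefficients are evaluated at $(\tau,y)$. The term $o(1)$ accounts for replacing $\tau'$ by $\tau$.

At a point outside $E$, any limit $y_*$ of the minimizers $y'$ satisfies $w(\tau,y_*)+K|y-y_*|^\gamma\le w(\tau,y)$. By (3.3), $y_*=y$. So $y'\to y$ and $W\to w$ outside $E$. On $E$, both $|y-y'|$ and $|W-w|$ stay bounded.

Integrate (3.4) against $\phi$. In the limit, the left side differs from (3.2) by at most $C(|E|+|E_0|)$. Since $\beta>\delta$, the term $|y-y'|^{\beta-\delta}$ contributes at most $C|E|$.

Finally, $W(\tau)$ is supported in $\overline{B_6}$ and $\gamma>1-\nu$, so $\|W(\tau)\|_{H^{1-\nu}}\le C$. Therefore
$$\Big|\int\phi\,(\tilde b-b_\varrho)\cdot\nabla W\,dy\Big|\le C\|\phi\,(\tilde b-b_\varrho)\|_{H^\nu}\le C\varrho^{-n/2}[\tilde b]_\nu .$$
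Likewise $\int\phi\,|\tilde f-f_\varrho|\,dy\le C\varrho^{-n/2}[\tilde f]_\nu$. Integrating in $\tau$ completes the proof. ∎

Let $\zeta$ be a real Schwartz function with $\hat\zeta\in C_c^\infty$ and $\hat\zeta=1$ near $0$. Put
$$U_k=2^{kn}\zeta(2^k\cdot)*U,\qquad\Delta_k=U_{k+1}-U_k,\qquad\varepsilon_k=2^{-k}+\sum_{j=k_0}^k2^{j-k}e_j .$$

**Lemma 7.** *If $z=(t,x)\in\Omega_2$, $k\ge k_0$ and $|x'-x|\le\sqrt n\,2^{-k}$, then*
$$|\nabla^l\Delta_k(x')|\le C\,2^{(l-1)k}\,\varepsilon_k(z)\,S_k(z),\qquad l=0,1,2 .$$

*Proof.* Each component of $2^{(1-l)k}\nabla^l\Delta_k(x')$ equals $S_k(z)\int v(0,y)\psi(y)\,dy$. Here $\psi$ belongs to a bounded family of Schwartz functions with Fourier support in a fixed annulus. Define
$$\Phi(\tau,y)=\big(e^{\tau\Lambda^\sigma}\psi\big)\Big(y-\int_0^\tau b_1\Big),\qquad\tau\le0 .$$
Since $|b_1|\le C$ and $\hat\psi$ vanishes near $0$, the function $\Phi$ and its first derivatives decay faster than any power of $|\tau|+|y|$. Also $-\Phi_\tau-b_1\cdot\nabla\Phi+\Lambda^\sigma\Phi=0$. Hence $\int v(0,y)\psi(y)\,dy=\mathcal R_{k,1}(\Phi)$.

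Let $\vartheta$ be a cutoff equal to one on $Q_1$ and supported in $Q_2$. Put $\vartheta_i(\tau,y)=\vartheta(2^{-i\sigma}\tau,2^{-i}y)$ for $i\ge0$, and $\vartheta_{-1}=0$. For $0\le i\le k-k_0$ let
$$\phi_i=(\vartheta_i-\vartheta_{i-1})\Phi,\qquad\phi_i^*(\tau,y)=\phi_i(2^{i\sigma}\tau,2^iy).$$
A change of variables gives
$$\mathcal R_{k,1}(\phi_i)=2^{i(n+1)}\,\frac{S_{k-i}}{S_k}\,\mathcal R_{k-i,\,2^{-i}}(\phi_i^*).$$
The norms $\|\phi_i^*\|_{W^{1,\infty}}$ decay faster than any power of $2^{-i}$. So Lemma 6 gives $|\mathcal R_{k,1}(\phi_i)|\le C2^{-i}e_{k-i}$.

The remainder $(1-\vartheta_{k-k_0})\Phi$ contributes at most $C2^{-k}$. This follows from its rapid decay, the bound $|v|\le C2^k(1+|\tau|)$, and the inequality $\|\Lambda^\sigma\phi\|_{L^1}\le C\|\phi\|_{W^{1,1}}$. ∎

## 4. Proofs of Theorems 1 and 3

### 4.1. Martingale increments

Set
$$\varepsilon_k'=\mathbf 1_{\mathcal B_k}+\sum_{j\ge k_0}2^{-\gamma|j-k|}\varepsilon_j,\qquad\mathcal G(t)=\sum_{k\ge k_0}\int_{B_{a_2}}\varepsilon_k'(t,x)^2\,dx .$$
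By (2.8), (3.1) and Young's inequality for sequences,
$$\int_{-1/2}^0\mathcal G(t)\,dt\le C(1+\mathcal E).\tag{4.1}$$

We claim that, at every $z=(t,x)\in\Omega_2$,
$$2^{-k}\sup_{I_k(x)}|\nabla^2U_k|+|\nabla\Delta_k(x)|+2^k|U(x)-U_k(x)|\le C\varepsilon'_kS_k.\tag{4.2}$$
The first two terms are bounded by Lemma 7, on writing $U_k=U_{k_0}+\sum_{k_0\le j<k}\Delta_j$. If $z\notin\mathcal B_k$, the third term is at most
$$C\sum_{j\ge k}2^{k-j}\varepsilon_jS_j\le CS_k\sum_{j\ge k}2^{-\gamma(j-k)}\varepsilon_j .$$
If $z\in\mathcal B_k$, it is at most $CS_k$ by (2.4). This proves (4.2).

Let $\mathcal U\subset B_{a_1}$ be the union of the cubes of generation $k_0$ that meet $B_{1/2}$. For $x\in\mathcal U$ put
$$d_k(x)=\varepsilon'_k(t,x)+\langle\varepsilon'_k(t,\cdot)\rangle_{\partial I_k(x)} .$$
Split $U=U_k+(U-U_k)$ in the definition of $A_k$. Then (4.2) and (2.3) give $|A_k-\nabla U_k|\le CS_kd_k$. Consequently
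$$|A_{k+1}-A_k|\le CS_k\,(d_k+d_{k+1})\quad\text{on }\mathcal U.\tag{4.3}$$

By Jensen's inequality, $\int_{\mathcal U}\langle\varepsilon'_k\rangle^2_{\partial I_k(x)}\,dx$ is at most $C2^{-k}$ times the integral of $(\varepsilon'_k)^2$ over the faces of generation $k$ inside $B_{a_2}$. The average of this quantity over all translations of the grid by vectors in $[0,1)^n$ is at most $C\int_{B_{a_2}}(\varepsilon_k')^2$. So for each $t$ there is a grid with
$$\sum_{k\ge k_0}\int_{\mathcal U}d_k^2\le C\mathcal G(t).\tag{4.4}$$

### 4.2. Proof of Theorem 1

Fix $t\in(-\frac12,0]$ and a grid satisfying (4.4). Let $\underline S_k(x)=\inf_{I_k(x)}S_k(t,\cdot)$. This is nondecreasing in $k$, and $\underline S_k\le S_k\le C\underline S_k$ by (2.3). The sequence
$$Y_k=\sum_{j=k_0}^{k-1}\frac{A_{j+1}-A_j}{\underline S_j}$$
is a martingale on $\mathcal U$. By orthogonality, (4.3) and (4.4), we have $\sup_k\int_{\mathcal U}|Y_k|^2\le C\mathcal G(t)$.

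Define stopping times by $T_0=k_0$ and $T_{i+1}=\min\{k>T_i:|Y_k-Y_{T_i}|\ge\frac18\}$. Let $J(x)$ be the number of $i\ge1$ with $T_i<\infty$. Orthogonality of the stopped increments gives
$$\int_{\mathcal U}J\le64\sup_k\int_{\mathcal U}|Y_k|^2\le C\mathcal G(t).\tag{4.5}$$

We now show that, on $\mathcal U$,
$$\log S_\infty\le C(1+N+J).\tag{4.6}$$
Fix $x$ and let $H=8C_2$. Consider an integer $i$ with $S_{k_0+m}<H^i$ and $H^{i+1}<S_\infty$. Let $k$ be the first index with $S_k\ge H^i$, and let $l$ be the first index with $S_l\ge H^{i+1}$. By (2.3), $S_k<2H^i$, so $k<l$. Different values of $i$ give disjoint intervals $(k,l]$. In particular, $l-m$ is bad for at most $N$ values of $i$.

Suppose that $l-m$ is good. Since $S_l=o_l$, (2.7) gives $|A_l|\ge\frac12H^{i+1}$. On the other hand, $|A_k|\le2C_2H^i=\frac14H^{i+1}$. Summation by parts yields
$$\tfrac14H^{i+1}\le|A_l-A_k|=\Big|\sum_{j=k}^{l-1}\underline S_j\,(Y_{j+1}-Y_j)\Big|\le\underline S_{l-1}\max_{k\le j<l}|Y_l-Y_j| .$$
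Since $\underline S_{l-1}<H^{i+1}$, the maximum is at least $\frac14$. So $(k,l]$ contains one of the stopping times.

Thus there are at most $N+J$ such integers $i$. Since $S_{k_0+m}\le C$, this proves (4.6).

As $\Theta\le2S_\infty$, (4.5) and (4.6) give
$$\int_{B_{1/2}}\log(1+\Theta(t,x))\,dx\le C\Big(1+\mathcal G(t)+\int_{B_{1/2}}N(t,x)\,dx\Big).$$
Integrate in $t$ and use (2.8) and (4.1). Almost everywhere differentiability follows from Stepanov's theorem. ∎

### 4.3. Proof of Theorem 3

Constants may now depend on $\omega$. Put
$$\omega_k=2^{\beta k}\omega(2^{-k}),\qquad\bar\eta_k=\sum_{j\ge k}2^{-(j-k)\beta/2}\omega_j .$$
Both sequences lie in $\ell^2$ in case (a) and in $\ell^1$ in case (b). In particular the hypotheses of Theorem 1 hold. Splitting the Gagliardo integral into dyadic shells gives $\eta_k\le C\bar\eta_k$.

Increase $k_0$ so that every $k\ge k_0$ is good at every point. Then all the sets $\mathcal B_k$ are empty. By concavity, $\omega_j\le2^{\sigma(k-j)}\omega_k$ for $j\le k$, and the same holds for $\bar\eta$. Since $\sigma<1$, it follows that $\varepsilon_k\le C\bar\eta_k$. By (4.3),
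$$|A_{k+1}-A_k|\le c_kS_k,$$
where $(c_k)$ is a fixed numerical sequence, in $\ell^2$ in case (a) and in $\ell^1$ in case (b).

Let $A_k^*=\max_{k_0\le j\le k}|A_j|$. If $S_k>S_{k_0+m}$, then $S_k=o_j$ for some $j\in(k_0+m,k]$. So (2.7) gives
$$S_k\le C+2A_k^* .$$

(a) For $p\ge2$ and $k>k_1\ge k_0$, the Burkholder–Davis–Gundy inequality on $\mathcal U$ gives
$$\|A_k^*\|_p\le\|A^*_{k_1}\|_p+C_p\Big(\sum_{j\ge k_1}c_j^2\Big)^{1/2}\big(C+2\|A^*_k\|_p\big).$$
Choose $k_1$ large enough to absorb the last term, and note that $A^*_{k_1}\le C2^{k_1}$. This bounds $S_\infty$, and hence $\Theta(t,\cdot)$, in $L^p(B_{1/2})$. The $W^{1,p}$ bound follows by taking difference quotients.

(b) Now $1+A^*_{k+1}\le(1+Cc_k)(1+A_k^*)$, so $S_\infty\le C$. By Lemma 7,
$$|\nabla\Delta_k|\le C\bar\eta_k,\qquad|\nabla^2\Delta_k|\le C2^k\bar\eta_k\qquad\text{in }B_{1/2}.$$
Thus $\|U\|_{C^1(B_{1/2})}\le C$. If $2^{-l}<|x-y|\le2^{1-l}$, then
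$$|\nabla U(x)-\nabla U(y)|\le C2^{-l}+C\sum_{k\ge k_0}\bar\eta_k\min(1,2^{k-l})\le C\sum_{j\ge l}\omega_j\le C\int_0^{|x-y|}\frac{\omega(r)}{r^{\beta+1}}\,dr .\qquad∎$$

## 5. The half-Laplacian with a bounded drift

### 5.1. Adjoint solutions

Let $L=\partial_t+b\cdot\nabla+a\Lambda$, where $a,b$ are Borel functions with $a\ge\lambda>0$ and $|(b,a)|\le\Gamma$. Let $P_y$ be the Poisson kernel, so that $\Lambda P_y=-\partial_yP_y$. Put $\mathcal Q=(-1,1)^{n+1}$. Constants $C$ now depend on $n,\lambda,\Gamma$, while $C_n$ depends only on $n$.

**Proposition 8.** *There are $p\in(1,1+\frac1{3n}]$ and $\epsilon_1>0$, depending only on $n,\lambda,\Gamma$, with the following property. Let $\rho\ge0$ be a finite measure on $(-3,3)\times\mathbb R^n$ with $\int L\psi\,d\rho=0$ for all $\psi\in C_c^\infty((-3,3)\times\mathbb R^n)$. Put $\mathfrak m=\int(1-|t|)_+P_1(x)\,d\rho$. Then $\rho$ has a density, and*
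$$\|\rho\|_{L^p(\mathcal Q)}\le C\mathfrak m\le C\rho(\mathcal Q')\tag{5.1}$$
*for every cube $\mathcal Q'\subset\mathcal Q$ of side one. If $\mathfrak m>0$, then also*
$$\int_{\mathcal Q}\rho^{-\epsilon_1}\le C\mathfrak m^{-\epsilon_1}.\tag{5.2}$$

*Proof.* **Step 1: extension.** Let $\theta_\mu(t)$ be a mollifier with $\mu$ small. For $|t|\le2$ and $y\ge0$, define $R$ and $V=(V_x,V_y)$ by the space-time convolutions
$$R=(\theta_\mu P_{\mu+y})*\rho,\qquad RV=(\theta_\mu P_{\mu+y})*\big((b,a)\rho\big).$$
In this proof $\nabla$, $\operatorname{div}$ and $\Delta$ act in $(x,y)$. The functions $R$ and $RV$ are harmonic and smooth up to $y=0$.

Since $\rho$ is finite, the convolution kernel is an admissible test function by approximation. This gives
$$R_t+\operatorname{div}(RV)=0,\qquad|V|\le\Gamma,\qquad V_y\ge\lambda.\tag{5.3}$$
The bounds $|\nabla^jP_y|\le C_ny^{-j}P_y$, $j=1,2$, give $|R_t|\le CR/y$. So either $R\equiv0$, which is a trivial case, or $R>0$. With $q=\nabla\log R$, the same bounds give
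$$|q|\le C_n/y,\qquad|\nabla q|\le C_n/y^2,\qquad|\nabla V|\le C/y.\tag{5.4}$$
Harmonicity gives $\Delta V=-2(q\cdot\nabla)V$.

Normalize $R(0,0,1)=1$. Then $R(t,0,1)$ is comparable to $1$ for $|t|\le2$. On $\mathcal D=(-2,2)^{n+1}\times(0,2)$, the Poisson formula gives $R\le Cy^{-n}$ and
$$\int_{(-2,2)^n}R\,dx\le CR(t,0,1+y)\le C .$$
Hence, for $1<p\le1+\frac1{3n}$,
$$\int_{\mathcal D}R^p\le C\int_0^2y^{-n(p-1)}\,dy\le C.\tag{5.5}$$

**Step 2: four inequalities.** Let $\xi\ge0$ be smooth, compactly supported in $(-2,2)^{n+1}\times[0,2)$, and equal to one on $\mathcal Q\times\{0\}$. Define the finite quantities
$$I_0=\int_{y=0}\xi R^p,\qquad I_1=\int\xi yR^p|q|^2,\qquad I_2=\int\xi yR^p|\nabla V|^2,\qquad I_3=\int\xi y^3R^p|\nabla^2V|^2 .$$
Below, every term in which a derivative falls on $\xi$ is bounded by $C$, thanks to (5.4) and (5.5).

Green's formula reads
$$\int\xi y\,\Delta G=\int_{y=0}\xi G+\int G\,\Delta(\xi y).$$
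Taking $G=R^p$ gives
$$I_0\le p(p-1)I_1+C.\tag{5.6}$$

Next,
$$\Delta(R^p|V|^2)=R^p\Big(2|\nabla V|^2+4(p-1)\,V\cdot(q\cdot\nabla)V+p(p-1)|V|^2|q|^2\Big)\ge R^p|\nabla V|^2,$$
because $4(p-1)\le p$. Taking $G=R^p|V|^2$ gives
$$I_2\le\Gamma^2I_0+C.\tag{5.7}$$

By (5.4), $|\nabla\Delta V|\le C_n(y^{-1}|\nabla^2V|+y^{-2}|\nabla V|)$. Therefore
$$|\nabla^2V|^2\le\Delta|\nabla V|^2+C_ny^{-2}|\nabla V|^2 .$$
Multiply by $\xi y^3R^p$ and integrate by parts twice. There are no boundary terms, and $|\Delta(y^3R^p)|\le C_nyR^p$. We obtain
$$I_3\le C_nI_2+C.\tag{5.8}$$

The last inequality uses the equation. Let $\mathrm D=\partial_t+V\cdot\nabla$. By (5.3), $\mathrm D\log R=-\operatorname{div}V$. Differentiating and using (5.4),
$$|\mathrm Dq|\le C_n\big(|\nabla^2V|+y^{-1}|\nabla V|\big).$$
Also by (5.3), $\int R\,\mathrm DG=0$ for every compactly supported $G$ that vanishes on $y=0$. The choice $G=\xi y^2R^{p-1}|q|^2$ gives
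$$2\int\xi yV_yR^p|q|^2=\int y^2R^p\Big((p-1)\xi|q|^2\operatorname{div}V-2\xi\,q\cdot\mathrm Dq-|q|^2\,\mathrm D\xi\Big).$$
Use $V_y\ge\lambda$, $y|q|\le C_n$ and the Cauchy–Schwarz inequality. This gives
$$\lambda I_1\le C_nI_1^{1/2}(I_2+I_3)^{1/2}+C .$$
With (5.8), we conclude that
$$I_1\le C_n\lambda^{-2}I_2+C.\tag{5.9}$$

Combining (5.6), (5.7) and (5.9),
$$I_0\le C_n(p-1)(\Gamma/\lambda)^2I_0+C .$$
Take $p-1$ to be a small dimensional multiple of $(\lambda/\Gamma)^2$. Then $I_0\le C$.

**Step 3: proof of (5.1).** Let $R_0=R|_{y=0}$. Take a nonzero smooth function $\psi=\psi_1(t)\psi_2(x)$, with $\psi_1,\psi_2\ge0$, whose support $E$ is a compact subset of the interior of $\mathcal Q'$. By (5.3),
$$\int_{y=0}R_0\,(\psi_t+V_x\cdot\nabla_x\psi+V_y\Lambda\psi)=0 .$$
The bracket is at most $C$ on $E$. Off $E$ it equals $V_y\psi_1\Lambda\psi_2$, which is at most $-c\,\psi_1(t)P_1(x)$. Hence
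$$c\le\int\psi_1(t)R(t,0,1)\,dt\le C\int_ER_0 .$$
Also $\int(1-|t|)_+P_1R_0=\int(1-|t|)_+R(t,0,1)\,dt$ is comparable to $1$. Undo the normalization and let $\mu\to0$. This proves (5.1). By scaling and translation, $\rho$ has a density throughout the strip.

**Step 4: negative powers.** By scaling (5.1), every dyadic subcube $I$ of $\mathcal Q$ satisfies
$$\langle\rho^p\rangle_I^{1/p}\le C\min_{I'\text{ child of }I}\langle\rho\rangle_{I'}\le C\langle\rho\rangle_I .$$
Consider the maximal dyadic subcubes of $I$ on which the average of $\rho$ is less than $\frac12\langle\rho\rangle_I$. By the displayed inequality applied to their parents, each has average at least $c\langle\rho\rangle_I$.

These cubes carry at most half of $\rho(I)$. By Hölder's inequality their complement in $I$ has measure at least $c|I|$. On that complement $\rho\ge\frac12\langle\rho\rangle_I$ almost everywhere.

Taking $c\le\frac12$ and iterating, we get
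$$|\{\rho<c^k\langle\rho\rangle_{\mathcal Q}\}\cap\mathcal Q|\le(1-c)^k|\mathcal Q|\qquad(k\ge1).$$
Together with (5.1), this gives (5.2). ∎

Adjoint solutions exist when $a,b$ are Lipschitz. Let $Z$ be the Cauchy process, with generator $-\Lambda$, and solve
$$dX_\tau=-b(t_0-\tau,X_\tau)\,d\tau+a(t_0-\tau,X_{\tau-})\,dZ_\tau,\qquad X_0=x_0 .$$
For $\psi\in C_b^2$, Itô's formula gives
$$\frac d{d\tau}\,\mathbb E\,\psi(t_0-\tau,X_\tau)=-\mathbb E\,(L\psi)(t_0-\tau,X_\tau).\tag{5.10}$$
So the expected occupation measure of $(t_0-\tau,X_\tau)$ is an adjoint solution in $\{t<t_0\}$. It has unit mass per unit time.

### 5.2. Proof of Theorem 2

We take $\lambda=\frac12$ and $\Gamma=M+3$, and write $p'=p/(p-1)$. The symbol $\nabla$ again denotes the gradient in $x$.

**Lemma 9.** *Let $\epsilon_2=\epsilon_1/(1+\epsilon_1)$. Suppose that $W\in C_c^\infty(\mathcal Q)$, that $e\ge0$ is supported in $\mathcal Q$, and that*
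$$G:=W_t+\Lambda W+M|\nabla W|+1+e\ge0\quad\text{in }\mathbb R^{n+1}.$$
*Then $\|\nabla_{t,x}W\|_{L^{\epsilon_2}}\le C(1+\|e\|_{L^{p'}})$.*

*Proof.* Following the idea of [12], choose the Lipschitz coefficients
$$b=\frac{(M+1)\nabla W}{\sqrt{1+|\nabla W|^2}},\qquad a=1+\frac{\Lambda W}{2\sqrt{1+(\Lambda W)^2}} .$$
Then
$$LW+M+3+e\ge G+|\nabla W|+\tfrac12|\Lambda W| .$$
Solving the definition of $G$ for $W_t$, we deduce
$$|\nabla_{t,x}W|\le C(LW+M+3+e)+1+e .$$

Let $\rho$ be the occupation measure with $(t_0,x_0)=(3,0)$, restricted to $|t|<3$. Since $|LP_1|\le CP_1$, (5.10) gives $\mathfrak m\ge c$. Since $\int LW\,d\rho=0$, (5.1) gives
$$\int|\nabla_{t,x}W|\,\rho\le C(1+\|e\|_{p'}).$$
Hölder's inequality and (5.2) finish the proof. ∎

Write $\mathbf B_r$ for balls in $\mathbb R^{n+1}$ centered at the origin. Suppose first that $|u|\le1$, $F\le1$, and that the two inequalities of Theorem 2 hold in $\mathbf B_2$. We claim that
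$$|\{\Theta^*>K\}\cap\mathbf B_{1/4}|\le CK^{-\epsilon_2}\qquad(K\ge20).\tag{5.11}$$

Let $\chi\ge0$ be smooth, equal to $0$ on $\mathbf B_{1/2}$ and to $4$ outside $\mathbf B_{3/4}$. Put $w=\min(u+\chi-2,0)$, extended by zero. Then, in the viscosity sense,
$$w_t+\Lambda w+M|\nabla w|\ge-C_0\quad\text{in }\mathbb R^{n+1}.\tag{5.12}$$
Where $w<0$, this follows from the inequality for $u$. Where $w=0$, a test function touching from below attains its maximum, and the inequality is immediate.

Let $H_\mu(z)=|z|^2/(2\mu)$ for $|z|\le K\mu$, and $H_\mu(z)=K|z|-K^2\mu/2$ otherwise. Define
$$w_K(z)=\min_{z'}\{w(z')+K|z-z'|\},\qquad W_\mu(z)=\min_{z'}\{w(z')+H_\mu(z-z')\}.$$
For small $\mu$, the function $W_\mu$ is Lipschitz, semiconcave and compactly supported in $\mathbf B_1$. As an attained minimum of supersolutions, it satisfies (5.12) in the viscosity sense. By Aleksandrov's theorem it satisfies (5.12) almost everywhere.

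The Hessian of $W_\mu$ is a finite measure. So the second-difference integral defining $\Lambda W_\mu$ converges in $L^1$ and represents the distribution $\Lambda W_\mu$.

Let $\varphi_j$ be a sequence of mollifiers. Then $W_\mu*\varphi_j$ satisfies (5.12) with right-hand side $-C_0-e_j$, where
$$e_j=M\big(|\nabla W_\mu|*\varphi_j-|\nabla W_\mu*\varphi_j|\big)\ge0,\qquad e_j\to0\ \text{ in }L^{p'} .$$
Lemma 9, applied to $W_\mu*\varphi_j/C_0$, gives $\int|\nabla_{t,x}W_\mu|^{\epsilon_2}\le C$. This bound is independent of $K$ and $\mu$.

Suppose $w_K(z)<w(z)$. Every minimizer $z'$ for $W_\mu(z)$ satisfies $w(z')\le W_\mu(z)\le w_K(z)$. By continuity of $w$, we have $|z-z'|>K\mu$ for small $\mu$. Then $|\nabla_{t,x}W_\mu(z)|=K$ whenever this gradient exists. Fatou's lemma, along a sequence $\mu\to0$, yields
$$K^{\epsilon_2}\,|\{w_K<w\}|\le C .$$

If $z\in\mathbf B_{1/4}$ and $w_K(z)=w(z)$, then $u(z')\ge u(z)-K|z-z'|$ for $z'\in\mathbf B_{1/2}$. The same holds for all other $z'$, because $|u|\le1$ and $K\ge20$. Applying this argument also to $-u$ proves (5.11).

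In general, normalize so that $\|u\|_\infty+F\le1$, and set $\varepsilon=\epsilon_2/2<1$. Cover the interior of $Q_1$ by Whitney balls of radii $r_i$, with bounded overlap, whose eightfold dilates lie in $Q_1$. Rescaling (5.11) to each ball gives
$$\int_{Q_1}(\Theta^*)^\varepsilon\le C\sum_ir_i^{\,n+1-\varepsilon}\le C\int_{Q_1}\operatorname{dist}(z,\partial Q_1)^{-\varepsilon}\,dz\le C .$$
Stepanov's theorem gives almost everywhere differentiability. ∎

### 5.3. An Aleksandrov estimate

Proposition 8 also gives a maximum principle with an integral norm of the source. Jiang and Xu [15] showed that elliptic estimates of this kind fail for general uniformly elliptic nonlocal kernels.

**Corollary 10.** *Let $L$ be as in §5.1, with measurable coefficients. There are $p_*<\infty$ and $C$, depending only on $n,\lambda,\Gamma$, such that every $w\in C_b^\infty([0,1]\times\mathbb R^n)$ satisfies*
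$$\sup w\le\sup w(0,\cdot)+C\|(Lw)^+\|_{L^{p_*}((0,1)\times\mathbb R^n)} .$$

*Proof.* Given $\epsilon>0$, choose Lipschitz coefficients $\tilde a\in[\lambda,\Gamma]$ and $|\tilde b|\le\Gamma$, as functions of $\Lambda w$ and $\nabla w$, so that the corresponding operator satisfies $\tilde Lw\le Lw+\epsilon$. Freeze them for $t<0$. Let $\rho$ be the occupation measure for $\tilde L$ started at $(t_0,x_0)$.

For dyadic $\ell\le1$, tile the layer $\ell<t_0-t<2\ell$ by cubes $I$ of side $\ell$. The layer has $\rho$-mass $\ell$. So the rescaled form of (5.1) gives $\int_I\rho^p\le C\ell^{-n(p-1)}\rho(I)$. Summing over cubes and layers,
$$\int_{0<t<t_0}\rho^p\le C\sum_\ell\ell^{\,1-n(p-1)}\le C .$$
Now integrate (5.10) with $\psi=w$, apply Hölder's inequality with $p_*=p'$, and let $\epsilon\to0$. ∎

## 6. Sharpness

**Proposition 11.** *Let $n\ge2$ and $s<\frac12$. Let $\omega(r)=r^\beta\ell(r)$, where $\ell>0$ is nondecreasing and $r^{-\kappa}\ell(r)$ is nonincreasing for some $\kappa<2s$. There is a stationary divergence-free drift $b$ with modulus $C\omega$, a smooth $f$, and a bounded stationary solution $u$ of (1.1) with the following properties.*

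1. *If $\int_0^1\ell(r)\,\frac{dr}r=\infty$, then $u$ is not Lipschitz in any neighborhood of $x=0$.*
2. *If $\int_0^1\ell(r)^2\,\frac{dr}r=\infty$, then $u$ is differentiable almost nowhere.*

*Proof.* Put $c_k=\ell(2^{-k})$ and
$$\varphi(y)=\sum_{k\ge1}c_k2^{-k}\sin(2^ky),\qquad g(y)=-\sum_{k\ge1}c_k2^{-\beta k}\sin(2^ky).$$
The hypotheses on $\ell$ give
$$|g(y+r)-g(y)|\le\sum_kc_k2^{-\beta k}\min(2,2^kr)\le C\omega(r).$$
Take $\psi\in C_c^\infty(\mathbb R)$ with $\psi(y)=y$ on $[-1,1]$, and set
$$u=\psi(x_1)+\varphi(x_2),\qquad b=(g(x_2),0,\dots,0),\qquad f=(\Lambda^\sigma\psi)(x_1).$$
The partial sums give classical solutions of (1.1), and both series converge uniformly. So $u$ is a viscosity solution.

Taylor's formula gives, uniformly in $y$ and $j$,
$$2^j\big(\varphi(y+2^{-j})-\varphi(y)\big)=\sum_{k\le j}c_k\cos(2^ky)+O(1).$$
If $\sum c_k=\infty$, the right side is unbounded at $y=0$. If $\sum c_k^2=\infty$, it is unbounded for almost every $y$, by Zygmund's theorem on lacunary series [16, Chapter V, §6]. ∎

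For example, take $\omega(r)=r^{1-2s}|\log r|^{-a}$ near $0$, with $a>0$. In dimension $n\ge2$, all solutions are $C^1$ in space exactly when $a>1$. All solutions are differentiable in space almost everywhere exactly when $a>\frac12$. For $a=\frac12$, the drift in Proposition 11 lies in $B^\beta_{\infty,q}$ for every $q>2$. So the summability exponent $2$ in Theorem 1 is optimal.

For $s=\frac12$ and $n\ge2$, the exceptional set in Theorem 2 can contain almost all of a time slice, even when $b$ is continuous. Let $\vartheta$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $e^{-\tau}$ on $[-\frac12,0]$. Repeat the construction above with
$$\varphi=\sum_{k\ge1}\frac{2^{-k}}{\sqrt k}\,\vartheta(2^kt)\sin(2^ky),\qquad g=-\sum_{k\ge1}\frac1{\sqrt k}\,(\vartheta'+\vartheta)(2^kt)\sin(2^ky).$$
At each time at most one term of $g$ is nonzero, so its series converges uniformly. The resulting solution has $u(0,\cdot)$ differentiable almost nowhere.
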